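\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\Out{\mathrm{Out}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\SO{\mathrm{SO}}
\def\Spin{\mathrm{Spin}}
\def\PGL{\mathrm{PGL}}
\def\geo{\mathrm{geo}}
\def\g{{\mathfrak g}}
\def\LL{{\mathfrak L}}
\def\DD{{\mathfrak D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Pro-$2$ fundamental groups]
{Alternating Galois groups and pro-$2$ fundamental groups of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $K$ be a field in which $2\ne0$, let $f(x)\in K[x]$ be a monic
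separable polynomial of degree $n$, and let $C_f$ be the smooth
projective curve $y^2=f(x)$. Zarhin \cite[Th.~2.4]{Zarhin} proved that
if $n\ge 9$ and $\Gal(f)$ contains the alternating group $\An$, then the
Galois image on the $2$-adic Tate module of the jacobian contains an
open subgroup of the symplectic group. From this he derived the Tate,
Hodge and Mumford--Tate conjectures for these jacobians.

The Tate module is only the abelianization of the pro-$2$ fundamental
group of $C_f$. By Hilbert's irreducibility theorem, there \emph{exist}
curves over number fields for which the Galois action on the whole
pro-$\ell$ fundamental group is as large as it is for the generic curve
(Matsumoto--Tamagawa \cite{MT}; Hoshi \cite{Hoshi} calls such curves
\emph{monodromically full}). We show that at the prime $2$, Zarhin's
hypothesis alone determines the non-abelian picture.

The main result says that for $n\ge7$ and $\Gal(f)\supset\An$, the Galois
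image attached to $f$ contains every pro-$2$ pure braid in which each
strand has total linking number $0$ with the other strands. In
particular, it contains the commutator subgroup of the pro-$2$ pure braid
group. The rest of the image is given by the Kummer theory of the
numbers $f'(\alpha)$, where $\alpha$ runs over the roots of $f$. This
yields an open image theorem for the pro-$2$ fundamental group of $C_f$.
It also shows that $f$ is Galois generic simultaneously for all $2$-adic
local systems on the space of ordered configurations that have pro-$2$
image and semisimple geometric monodromy. They may have any weight and
need not come from abelian varieties. For example, all this applies to
$x^n-x-1\in\Q[x]$, whose Galois group is $\Sn$ \cite{Osada}.

The proof in \cite{Zarhin} uses lower bounds for the degrees of
representations of $\An$ and the structure of semisimple Lie algebras,
so it is confined to linear groups. Our argument is a lifting argument
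in the tradition of Serre (\cite[IV.3.4]{SerreAb},
\cite[10.6]{SerreMW}), carried out in the braid group itself. The
subgroups that we must consider need not cover the Frattini quotient.
Two obstructions to splitting take the place of that condition. One lives
in the abelianized pure braid group, and is akin to the absence of
$2$-torsion found in \cite{GGO}. The other comes from the spin covering
of $\An$. Together they force the associated graded Lie algebra to
contain an ideal with abelian quotient.

We do not settle the problem that stands behind \cite{Zarhin}, namely the
Mumford--Tate conjecture for all abelian varieties. Nor do we prove an
open image theorem for the pro-$\ell$ fundamental group of $C_f$ when
$\ell$ is odd. For $\ell\ge5$ we obtain a criterion for the pro-$\ell$
braid group only (Theorem \ref{odd}).

\section{Fundamental groups and Galois actions}
\label{results}

From now on $n\ge7$. Let $B$ be the braid group on $n$ strands, with
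standard generators $\sigma_1,\dots,\sigma_{n-1}$, and let
$P=\ker(B\to\Sn)$. The abelianization $H$ of $P$ is free on symbols
$x_{ij}=x_{ji}$ ($i\ne j$), which $\Sn$ permutes in the natural way.
The class of $\sigma_k^2$ is $x_{k,k+1}$. Put
$$\deg:H\to\Z^n,\quad x_{ij}\mapsto e_i+e_j,\qquad S=\ker(\deg).$$
Let $\langle\ ,\ \rangle$ be the scalar product on $H$ for which the
$x_{ij}$ are orthonormal.

For a prime $\ell$, let $P_\ell$ be the pro-$\ell$ completion of $P$ and
let
$$1\to P_\ell\to B_\ell\to\Sn\to1$$
be the corresponding completion of $B$. Put $H_\ell=H\otimes\Z_\ell$ and
$S_\ell=S\otimes\Z_\ell$. We write
$$N_\ell\subset P_\ell$$
for the preimage of $S_\ell$. It is a closed normal subgroup of
$B_\ell$, it contains $[P_\ell,P_\ell]$, and
$P_\ell/N_\ell\cong\Z_\ell^n$.

Let $K$ be an infinite field with algebraic closure $K_a$ and absolute
Galois group $\Gal(K)$. Let $X$ be the $K$-variety of $n$-tuples
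$(t_1,\dots,t_n)$ of distinct points on the affine line. Let $Y=X/\Sn$ be
the variety of monic separable polynomials of degree $n$. Suppose that
$\ell\ne\mathrm{char}(K)$. The maximal pro-$\ell$ quotient of
$\pi_1(X_{K_a})$ is $P_\ell$, and the quotient of $\pi_1(Y_{K_a})$ by the
same kernel is $B_\ell$. In characteristic $0$ this is Riemann's
existence theorem. In positive characteristic it follows by
specialization \cite[Exp.~XIII]{SGA}, since $X$ has a smooth
compactification over $\Z$ whose boundary has relative normal crossings.
After fixing $\Z_\ell(1)\cong\Z_\ell$, we have, for
$s=\sum_{i<j} s_{ij}x_{ij}\in H$:
\begin{equation}\label{kummer}
\text{the Kummer character of }\prod_{i<j}(t_i-t_j)^{s_{ij}}
\text{ on $P_\ell$ is }\langle\,\cdot\,,s\rangle .
\end{equation}

Assume that $K$ contains the $\ell$th roots of unity, which is automatic
for $\ell=2$. Let $\Omega$ be the maximal Galois pro-$\ell$ extension of
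$K$. For a connected $K$-variety $Z$, write $\Pi_\ell(Z)$ for the maximal
pro-$\ell$ quotient of the \emph{arithmetic} fundamental group
$\pi_1(Z)$. The sequence
\begin{equation}\label{seq}
1\to P_\ell\to\Pi_\ell(X)\to\Gal(\Omega/K)\to1
\end{equation}
is exact. Indeed, a rational base point makes $\Gal(K)$ act on $P_\ell$.
By \eqref{kummer} the action on the Frattini quotient $H/\ell H$ is
trivial. So the action on $P_\ell$ factors through a pro-$\ell$ group,
and $\Pi_\ell(X)=P_\ell\rtimes\Gal(\Omega/K)$.

Let $f\in Y(K)$ have roots $\alpha_1,\dots,\alpha_n$ and splitting field
$L$. The point $\alpha=(\alpha_i)\in X(L)$ defines, up to conjugacy, a
homomorphism $\Gal(L)\to\Pi_\ell(X)$. We denote its image by
$G_{\ell,f}$.

\begin{thm}\label{main}
Let $K$ be any field of characteristic $\ne2$. If $f\in K[x]$ is monic
and separable of degree $n\ge7$, and $\Gal(f)$ is $\Sn$ or $\An$, then
$$G_{2,f}\supset N_2\supset[P_2,P_2].$$
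\end{thm}

Thus $G_{2,f}$ is the full preimage of its image in $\Pi_2(X)/N_2$. By
\eqref{kummer}, this quotient is the group of the covering obtained by
adjoining $\Omega$ and all $2$-power roots of the $n$ functions
$\prod_{j\ne i}(t_i-t_j)$. Their values at $\alpha$ are the numbers
$f'(\alpha_i)$.

Let $M_{0,n}$ be the moduli space over $K$ of $n$ distinct ordered points
on the projective line.

\begin{thm}\label{moduli}
Under the assumptions of Theorem \ref{main}, the image of $\Gal(L)$ in
$\Pi_2(M_{0,n})$ is open, and its index divides $(n-1)(n-2)^{n-1}$.
If $n\equiv3\bmod4$, it contains the image of the whole geometric
fundamental group of $M_{0,n}$.
\end{thm}

Let $\pi$ be the maximal pro-$2$ quotient of the geometric fundamental
group of $C_f$. The curves $C_h$, $h\in Y$, form a smooth projective
family, which gives an outer action $\pi_1(Y)\to\Out(\pi)$. Let
$\mathcal G$ be its image. This is the Galois image for the polynomial
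with indeterminate coefficients. It contains the image $\mathcal G_f$ of
the outer action $\Gal(K)\to\Out(\pi)$ attached to $C_f$.

\begin{thm}\label{hyper}
Under the assumptions of Theorem \ref{main}:
\begin{enumerate}
\item[(i)] $\mathcal G_f$ contains the image of $N_2$ in $\Out(\pi)$;
\item[(ii)] if $n$ is even, then $\mathcal G_f$ is open in $\mathcal G$,
of index bounded in terms of $n$ alone;
\item[(iii)] if $n$ is odd and $K$ is finitely generated over $\Q$, then
$\mathcal G_f$ is open in $\mathcal G$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $g$ be the genus of $C_f$. The image of $B$ in $\Sp(2g,\Z)$ has
finite index \cite{ACampo}, so the image of $[P_2,P_2]$ in
$\Sp(2g,\Z_2)$ is open. Hence (i), applied to the abelianization of
$\pi$, recovers the case of $\Sn$ and $\An$ in \cite[Th.~2.4]{Zarhin}.
\end{rem}

\begin{thm}\label{odd}
Let $f$ have degree $n\ge7$ and Galois group $\Sn$ or $\An$. Let
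$\lambda\in L$ be the cross-ratio of four distinct roots of $f$.
\begin{enumerate}
\item[(i)] Let $\ell\ge5$ be a prime such that $K$ contains a primitive
$\ell$th root of unity. Then $G_{\ell,f}\supset N_\ell$ if and only if
$\lambda$ is not an $\ell$th power in $L$.
\item[(ii)] If $K$ is finitely generated over $\Q$, then this condition
holds over $K(\mu_\ell)$ for all but finitely many $\ell$.
\end{enumerate}
\end{thm}

These four theorems are proved in Section \ref{proofs}.

\section{Group theory}

Here we study the $\An$-module $H$. For distinct indices $a,b,c,d$, put
$$q(a,b;c,d)=x_{ac}-x_{ad}-x_{bc}+x_{bd}\in S.$$
We call these elements \emph{quadrangles}. They form a single
$\An$-orbit.

\begin{lem}\label{lattice}
The quadrangles generate $S$. The index of $S$ in its dual lattice is
$(n-1)(n-2)^{n-1}/2$.
\end{lem}

\begin{proof}
By subtracting multiples of the $q(i,1;j,2)$, we can remove from any
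element of $H$ all the $x_{ij}$ with $i,j\ge3$. Using the $q(2,1;j,3)$,
we then remove the $x_{2j}$ with $j\ge4$. What remains is a combination
of $x_{12},\dots,x_{1n},x_{23}$, and $\deg$ is injective on such
combinations. This proves the first claim.

Since $S$ is primitive in the unimodular lattice $H$, it has the same
discriminant as $S^\perp=\Hom(\deg H,\Z)$. The group $\deg H$ consists of
the vectors with even sum of coordinates. Hence the elements
$h_i=\sum_{j\ne i}x_{ij}$ span a sublattice of index $2$ in $S^\perp$.
Their Gram matrix has $n-1$ on the diagonal and $1$ elsewhere, so its
determinant is $(2n-2)(n-2)^{n-1}$. It remains to divide by $4$.
\end{proof}

The next lemma is a variant for $\An$ of James's submodule theorem
\cite{James} for the Specht module $S$.

\begin{lem}\label{sub}
Let $\ell\ne3$, and let $U\subset H_\ell$ be an $\An$-stable
$\Z_\ell$-submodule. If $\langle u,s\rangle$ is a unit for some $u\in U$
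and $s\in S$, then $U\supset S_\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{lattice} we may take $s=q(a,b;a',b')$. Choose two further
indices $c,c'$, and put $\rho=(a\,b\,c)$, $\rho'=(a'\,b'\,c')$ and
$$\varepsilon=\Bigl(1-\frac{1+\rho+\rho^2}{3}\Bigr)
\Bigl(1-\frac{1+\rho'+\rho'^2}{3}\Bigr)\in\Z_\ell[\An].$$
This is a self-adjoint idempotent. It kills $x_{ij}$ unless $\{i,j\}$
meets both triples. Thus $W=\varepsilon H_\ell$ is the tensor product of
the two modules of sum-zero vectors on these triples. It has rank $4$ and
contains $s$. Since $\langle\varepsilon u,s\rangle=\langle u,s\rangle$,
the element $\varepsilon u\in U\cap W$ is non-zero in $W/\ell W$.

Over $\overline{\F}_\ell$, the module $W/\ell W$ is the sum of the four
characters of $\langle\rho,\rho'\rangle$ that are non-trivial on both
generators. The even permutation $(a\,a'\,b\,b')(c\,c')$ conjugates
$\rho$ to $\rho'$ and $\rho'$ to $\rho^{-1}$. So it preserves $W$ and
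permutes the four characters transitively. Hence $W/\ell W$ is simple
under the group generated by these three permutations. By Nakayama's
lemma, $U\supset W$. Then $U$ contains one quadrangle, and therefore all
of them.
\end{proof}

For $u=\sum_{i<j}u_{ij}x_{ij}\in H_\ell$, put $u_{ji}=u_{ij}$ and
$u_i=\sum_{j\ne i}u_{ij}e_j$. Define a bilinear map
$$\beta:H_\ell\times H_\ell\to\Lambda^3\Z_\ell^n,\qquad
\beta(u,v)=\sum_i e_i\wedge u_i\wedge v_i .$$
Let $\beta(S_\ell,S_\ell)$ denote the submodule spanned by its values on
$S_\ell\times S_\ell$. Let $\varphi:\Lambda^3\Z_2^n\to\F_2$ be the linear
form that sends $e_i\wedge e_j\wedge e_k$ to $1$ for all distinct $i,j,k$.

\begin{lem}\label{bracket}
If $\ell\ge5$, then $\beta(S_\ell,S_\ell)=\Lambda^3\Z_\ell^n$. If
$z\in\Lambda^3\Z_2^n$ and $\varphi(z)=1$, then
$\beta(S_2,S_2)+\Z_2z=\Lambda^3\Z_2^n$.
\end{lem}

\begin{proof}
Let $F:\Lambda^3\Z_\ell^n\to\F_\ell$ be a linear form that kills
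$\beta(S_\ell,S_\ell)$. By Nakayama's lemma, it suffices to show that
$F=0$ if $\ell\ge5$, and that $F\in\{0,\varphi\}$ if $\ell=2$. When
different letters denote different indices, we have
\begin{align}
\beta\bigl(q(i,c;a,b),\,q(i,c';a',b')\bigr)
&=e_i\wedge(e_a-e_b)\wedge(e_{a'}-e_{b'}),\label{R1}\\
\beta\bigl(q(i,c;j,b),\,q(i,c';j,b')\bigr)
&=e_i\wedge(e_j-e_b)\wedge(e_j-e_{b'})\label{R2}\\
&\qquad+e_j\wedge(e_i-e_c)\wedge(e_i-e_{c'}).\notag
\end{align}
Since $n\ge7$, any five distinct indices can occur on the right side of
\eqref{R1}.

For distinct $i,a,b,c$, put
\begin{align*}
T_i(a,b,c)&=F\bigl(e_i\wedge(e_a-e_b)\wedge(e_a-e_c)\bigr)\\
&=F\bigl(e_i\wedge(e_a\wedge e_b+e_b\wedge e_c+e_c\wedge e_a)\bigr).
\end{align*}
This is alternating in $a,b,c$. By \eqref{R1} it does not change when $c$
is replaced by an unused index, and the same then holds for $a$ and $b$.
Such replacements connect any two ordered triples that avoid $i$. So
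$T_i(a,b,c)$ is a constant $T_i$, and $2T_i=0$. By \eqref{R2},
$T_i+T_j=0$ for $i\ne j$. If $\ell$ is odd, all $T_i$ vanish. If
$\ell=2$, they have a common value $T$, and we make them vanish by
replacing $F$ with $F-T\varphi$.

It remains to show that $F=0$ when all $T_i(a,b,c)$ vanish. Let
$\partial$ be the contraction with the linear form $e_i\mapsto1$. Then
$$F\bigl(\partial(e_i\wedge e_a\wedge e_b\wedge e_c)\bigr)
=F(e_a\wedge e_b\wedge e_c)-T_i(a,b,c)=F(e_a\wedge e_b\wedge e_c).$$
The left side is the sum of the values of $F$ on the four signed faces.
By symmetry, each of these four values equals their sum. So they have a
common value $A$ with $A=4A$. As $\ell\ne3$, we get $A=0$.
\end{proof}

\section{Closed subgroups of braid groups}

\begin{thm}\label{braid}
Let $n\ge7$, and let $\Delta\subset B_\ell$ be a closed subgroup whose
image in $\Sn$ contains $\An$. Let $U$ be the image of $\Delta\cap P_\ell$
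in $H_\ell$.
\begin{enumerate}
\item[(i)] If $\ell=2$, then $\Delta\supset N_2$.
\item[(ii)] If $\ell\ge5$ and $\langle u,s\rangle$ is a unit for some
$u\in U$ and $s\in S$, then $\Delta\supset N_\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 0}. \emph{The graded Lie algebra.}
Let $P_\ell=\Gamma_1\supset\Gamma_2\supset\cdots$ be the closed lower
central series, and put $\LL_k=\Gamma_k/\Gamma_{k+1}$. Then
$\LL=\bigoplus\LL_k$ is a Lie algebra over $\Z_\ell$, generated by
$\LL_1=H_\ell$. The element $\sigma_1^2$ commutes with $\sigma_3^2$. It
also commutes with $(\sigma_1\sigma_2)^3$, whose class is
$x_{12}+x_{13}+x_{23}$. Conjugating, we get the familiar relations
(cf.\ \cite{Kohno})
$$[x_{ij},x_{km}]=0,\qquad[x_{ij},x_{ik}+x_{jk}]=0$$
for distinct indices. Hence $[x_{ij},x_{ik}]$ is alternating in $i,j,k$,
and there is a surjection
$$y:\Lambda^3\Z_\ell^n\to\LL_2,\qquad
e_i\wedge e_j\wedge e_k\mapsto[x_{ij},x_{ik}].$$
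Checking on basis vectors, we find $y(\beta(u,v))=[u,v]$.

Let $\DD_k$ be the image of $\Delta\cap\Gamma_k$ in $\LL_k$. Then
$\DD=\bigoplus\DD_k$ is a Lie subalgebra of $\LL$, and $\DD_1=U$ is
$\An$-stable.

\smallskip
{\bf Step 1}. \emph{$\DD_1\supset S_\ell$.}
In case (ii) this is Lemma \ref{sub}. Let $\ell=2$ and $t=(1\,2)(3\,4)$.
The group $\Delta$ contains an element $p\sigma_1\sigma_3$ with
$p\in P_2$. If $v\in H_2$ is the class of $p$, then the square of this
element has class
$$u=v+tv+x_{12}+x_{34}\in U.$$
The vector
$$s=(x_{15}+x_{25}-x_{12})-(x_{56}+x_{57}-x_{67})$$
lies in $S$ and is fixed by $t$. Therefore
$\langle u,s\rangle=2\langle v,s\rangle-1$ is a unit, and Lemma \ref{sub}
applies.

\smallskip
In Steps 2 and 3 we take $\ell=2$.

\smallskip
{\bf Step 2}. \emph{Two representations of $B_2$.}
The rule $\sigma_k\mapsto(e_k,(k\ k{+}1))$ respects the braid relations.
(This is the monomial representation of \cite{TYM}.) It sends
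$\sigma_k^2$ to $e_k+e_{k+1}$. So it defines a homomorphism
$$\theta:B_2\to\Z_2^n\rtimes\Sn$$
that induces $\deg$ on $P_2$. Its kernel is $N_2$.

Next, let $\gamma_1,\dots,\gamma_n$ be an orthonormal basis of $\R^n$,
viewed in the Clifford algebra with $\gamma_i^2=1$. Put
$$\psi(\sigma_k)=(1+\gamma_{k+1}\gamma_k)/\sqrt2\in\Spin(n)$$
(cf.\ \cite{Ivanov}). Conjugation by this element sends $\gamma_k$ to
$\gamma_{k+1}$, sends $\gamma_{k+1}$ to $-\gamma_k$, and fixes the other
$\gamma_i$. It follows that $\psi(\sigma_k)\psi(\sigma_{k+1})$ conjugates
$\psi(\sigma_k)$ to $\psi(\sigma_{k+1})$, and that distant generators
commute. So $\psi$ is a representation of $B$. Moreover:
\begin{equation}\label{cover}
\text{if $\theta(b)=(v,\sigma)$, then $\psi(b)$ lies over }
\mathrm{diag}\bigl((-1)^{v_i}\bigr)\,\sigma\in\SO(n).
\end{equation}
In particular $\psi(P)$ consists of signed monomials in the $\gamma_i$.
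It is a finite $2$-group of class at most $2$. So $\psi$ extends to $B_2$,
\eqref{cover} holds on $B_2$, and
$$\psi(N_2)\subset\{\pm1\},\qquad\psi(\Gamma_3)=1.$$
An element of $P_2$ with class $x_{ij}$ goes to $\pm\gamma_i\gamma_j$.
Since $\gamma_i\gamma_j$ and $\gamma_i\gamma_k$ anticommute, the character
induced by $\psi$ on $\LL_2$ satisfies
\begin{equation}\label{sign}
\psi(y(z))=(-1)^{\varphi(z)}.
\end{equation}

\smallskip
{\bf Step 3}. \emph{$\psi$ is non-trivial on $\Delta\cap\Gamma_2$.}
Let $\rho=(1\,2\,3)$ and $\rho'=(3\,4\,5)$. As $P_2$ is a pro-$2$ group,
they lift to elements $\delta,\delta'\in\Delta$ of order $3$. Write
$\theta(\delta)=(v,\rho)$ and $\theta(\delta')=(v',\rho')$. We have
$(1+\rho+\rho^2)v=0$, so $v$ is a sum-zero vector supported on
$\{1,2,3\}$. Hence the equation $v=w-\rho w$ is solvable in $\Z_2^n$, and
it prescribes only the differences of $w_1,w_2,w_3$. Likewise, the
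equation $v'=w-\rho'w$ prescribes only the differences of $w_3,w_4,w_5$.
So the two equations have a common solution $w$. This means that
$$\theta(\delta)=w\rho w^{-1},\qquad\theta(\delta')=w\rho'w^{-1}$$
in $\Z_2^n\rtimes\Sn$.

Now $\rho$ and $\rho'$ generate the alternating group on five letters.
Thus there is $\tau\in\Delta$ with $\theta(\tau)=wtw^{-1}$, where
$t=(1\,2)(3\,4)$. Then $\tau^2\in N_2$. By \eqref{cover}, $\psi(\tau)$
lies over an involution whose $(-1)$-eigenspace is a plane. So
$\psi(\tau)=\pm\gamma\gamma'$ for an orthonormal basis $\gamma,\gamma'$ of
this plane, and $\psi(\tau^2)=-1$.

We have shown that $\psi:\Delta\cap N_2\to\{\pm1\}$ is non-trivial. This
character is invariant under conjugation by $\Delta$. By Step 1,
$$(\Delta\cap N_2)/(\Delta\cap\Gamma_2)=S_2.$$
If $\psi$ were trivial on $\Delta\cap\Gamma_2$, we would get a non-zero
$\An$-invariant linear form $S_2\to\F_2$. But $q(a,b;c,d)$ is killed by
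$1+\rho_0+\rho_0^2$, where $\rho_0=(a\,b\,e)$ and $e$ is a fifth index.
So an invariant form vanishes on all quadrangles, and is zero. This
contradiction proves the claim.

\smallskip
{\bf Step 4}. \emph{$\DD_2=\LL_2$.}
By Step 1, $\DD_2$ contains $[S_\ell,S_\ell]=y(\beta(S_\ell,S_\ell))$. If
$\ell=2$, then by Step 3 and \eqref{sign} it also contains an element
$y(z)$ with $\varphi(z)=1$. Apply Lemma \ref{bracket}.

\smallskip
{\bf Step 5}. \emph{End of the proof.}
Let $\LL'\subset\DD$ be the Lie subalgebra generated by $S_\ell$ and
$\LL_2$. We claim that $\LL'$ is an ideal of $\LL$. It is enough to check
that each $\mathrm{ad}\,x_{ij}$ maps $S_\ell$ and $\LL_2$ into $\LL'$.
For $S_\ell$ this is clear. Choose distinct $a,b,c\notin\{i,j\}$. By
Lemma \ref{bracket},
$$\LL_2=[S_\ell,S_\ell]+\Z_\ell\,[x_{ab},x_{ac}].$$
The element $x_{ij}$ commutes with the second summand. By the Jacobi
identity, $\mathrm{ad}\,x_{ij}$ maps the first summand into
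$[\LL_2,S_\ell]\subset\LL'$. This proves the claim.

Since $\LL_{k+1}=[\LL_1,\LL_k]$, it follows that $\DD_k=\LL_k$ for all
$k\ge2$. Hence $\Gamma_2=(\Delta\cap\Gamma_2)\Gamma_k$ for all $k\ge2$.
Every open subgroup of $P_\ell$ contains some $\Gamma_k$, and $\Delta$ is
closed, so $\Delta\supset\Gamma_2$. Together with Step 1 this gives
$\Delta\supset N_\ell$.
\end{proof}

\begin{rem}
The group $N_2$ in Theorem \ref{braid} cannot be enlarged. Indeed,
$\theta(B_2)$ consists of the pairs $(v,\sigma)$ for which $\sum v_i$ has
the parity of $\sigma$. So $\theta^{-1}(\An)$ maps onto $\An$ and meets
$P_2$ exactly in $N_2$. The extra hypothesis in (ii) cannot be dropped in
general: for $\ell>n$ the extension $B_\ell\to\Sn$ splits, by the
Schur--Zassenhaus theorem.
\end{rem}

\begin{cor}\label{discrete}
Let $\Gamma\subset B$ be a subgroup whose image in $\Sn$ contains $\An$.
Let $R$ be a finitely generated domain and $\mathfrak m$ a maximal ideal
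containing $2$. Let $r:B\to\GL(m,R)$ be a representation that is trivial
on $P$ modulo $\mathfrak m$. Then the Zariski closure of $r(\Gamma)$
contains $r([P,P])$.
\end{cor}

\begin{proof}
The ring $R$ embeds in its $\mathfrak m$-adic completion $\hat R$, and $r$
extends continuously to $B_2\to\GL(m,\hat R)$. A polynomial over $R$ that
vanishes on $r(\Gamma)$ vanishes on the image of the closure of $\Gamma$
in $B_2$. By Theorem \ref{braid} this closure contains $[P,P]$.
\end{proof}

The corollary applies to the Burau representation over $\Z[t^{\pm1}]$,
with $\mathfrak m=(2,t-1)$. It also applies to the Lawrence--Krammer
representation \cite{Krammer} over $\Z[q^{\pm1},t^{\pm1}]$, with
$\mathfrak m=(2,q-1,t-1)$. Both reduce to permutation representations of
$\Sn$.

\section{Proofs of the main theorems}
\label{proofs}

We keep the notation of Section \ref{results} and assume that
$\Gal(f)\supset\An$. The kernel of $\pi_1(X)\to\Pi_\ell(X)$ is a
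characteristic subgroup, hence is normal in $\pi_1(Y)$. Let $\tilde\Pi$
be the quotient of $\pi_1(Y)$ by this kernel. It is an extension of $\Sn$
by $\Pi_\ell(X)$, and \eqref{seq} gives an exact sequence
$$1\to B_\ell\to\tilde\Pi\to\Gal(\Omega/K)\to1.$$
The point $f\in Y(K)$ defines a homomorphism $\Gal(K)\to\tilde\Pi$. It
lifts both the action on the roots and the restriction to $\Omega$. So it
maps $\Gal(\Omega)$ onto a closed subgroup $\Delta\subset B_\ell$.

The image of $\Delta$ in $\Sn$ is $\Gal(L\Omega/\Omega)$. This group
contains $\An$, because $\An$ has no non-trivial quotient of $\ell$-power
order. The group $\Delta\cap P_\ell$ is the image of $\Gal(L\Omega)$, so
it lies in $G_{\ell,f}$. As before, let $U$ be its image in $H_\ell$.

The subgroups $\Gal(L\Omega/\Omega)$ and $\Gal(L\Omega/L)$ of
$\Gal(L\Omega/K)$ commute, since they are normal and meet trivially. The
first one fixes the $\ell$-power roots of unity. This has the following
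consequence.

\smallskip
$(*)$ \emph{Suppose that $u\in L^*$ is an $\ell^k$th power in $L\Omega$,
and let $\sigma\in\An$. Then the Kummer characters
$\Gal(L\Omega/L(\mu_{\ell^k}))\to\mu_{\ell^k}$ of $u$ and of $\sigma u$
are equal.}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{braid}(i) to $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
The map $X\to M_{0,n}$ is smooth and surjective, with geometrically
connected fibres. So it is surjective on geometric and on arithmetic
fundamental groups. Let $\bar P$ be the geometric pro-$2$ fundamental
group of $M_{0,n}$.

The variety $M_{0,n}$ is a hyperplane complement. Its units modulo
constants are the $\PGL_2$-invariant products
$\prod(t_i-t_j)^{s_{ij}}$, that is, those with $s\in S$. By
\eqref{kummer}, the abelianization of $\bar P$ is $\Hom(S,\Z_2)$, and
$H_2$ maps to it by the scalar product. The image of $N_2$ in $\bar P$
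contains the commutator subgroup. By Lemma \ref{lattice}, its index is
the largest power of $2$ dividing $(n-1)(n-2)^{n-1}/2$. This is $1$ when
$n\equiv3\bmod4$.

Finally, the image of $\Gal(L)$ in $\Gal(\Omega/K)$ has index
$[L\cap\Omega:K]\le2$. Now use Theorem \ref{main}.
\end{proof}

\begin{lem}\label{infty}
Under the assumptions of Theorem \ref{main}, suppose that $K$ is finitely
generated over $\Q$. Consider the map $X\to M_{0,n+1}$ that adds the
point $\infty$. Then the image of $G_{2,f}$ in $\Pi_2(M_{0,n+1})$ is open.
\end{lem}

\begin{proof}
The units of $M_{0,n+1}$ modulo constants correspond to the vectors of
$H$ orthogonal to $h=\sum x_{ij}$. Arguing as in the previous proof, we
need only show that $U$ and $h$ span $H\otimes\Q_2$. We know that
$U\supset S_2$. Also, $\deg h$ spans the diagonal line in $\Q_2^n$, and
the quotient by this line is a simple $\An$-module. So it suffices to
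show that $\deg U$ does not lie in the diagonal.

Suppose that it does, and put $u_{ij}=f'(\alpha_i)/f'(\alpha_j)$. By
\eqref{kummer}, all $2$-power roots of $u_{12}$ lie in $L\Omega$. Some
element of $\An$ sends $u_{12}$ to its inverse. By $(*)$, the Kummer
character of $u_{12}$ with values in $\Z_2(1)$ is equal to its own
negative, so it is zero. Thus all $2$-power roots of $u_{12}$ lie in the
abelian extension $L(\mu_{2^\infty})$ of $L$.

Let $w$ be the number of roots of unity in $L$. By
\cite[Th.~2]{Schinzel}, $u_{12}^w$ is a $2^k$th power in $L$ for every
$k$. Since $L^*$ is free modulo torsion, $u_{12}$ is a root of unity. It
then generates an abelian extension of $K$, so it is fixed by $\An$.
Hence all the $u_{ij}$ are equal, and the relation $u_{13}=u_{12}u_{23}$
shows that they equal $1$. So the polynomial $f'(x)-f'(\alpha_1)$, of
degree $n-1$, has $n$ roots. This is absurd.
\end{proof}

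\begin{proof}[Proof of Theorem \ref{hyper}]
Over $X$ all Weierstrass points are rational. So $\pi_1(X)$ acts
trivially on the $2$-torsion of the jacobian, which is the Frattini
quotient of $\pi$. The automorphisms of $\pi$ that act trivially on this
quotient form a pro-$2$ group. Hence the outer action of $\pi_1(X)$
factors through a map $r:\Pi_2(X)\to\Out(\pi)$, and (i) follows from
Theorem \ref{main}.

Let $M=M_{0,n}$ if $n$ is even, and $M=M_{0,n+1}$ if $n$ is odd. Over $M$
we have the family
$$y^2=x(x-1)\prod_i(x-\lambda_i),$$
in which three branch points are placed at $0,1,\infty$. Its outer action
factors through $\Pi_2(M)$, for the same reason as above. Its pullback to
$X$ is a quadratic twist of our family by a unit on $X$. So there is an
open subgroup $\Pi^0\subset\Pi_2(X)$, of index at most $2$, on which $r$
factors through $\Pi_2(M)$.

Let $c$ be the index of the image of $G_{2,f}$ in $\Pi_2(M)$. Then
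$r(G_{2,f}\cap\Pi^0)$ has index at most $2c$ in $r(\Pi^0)$. Therefore
$[\mathcal G:\mathcal G_f]\le4c\cdot n!$. Now (ii) follows from Theorem
\ref{moduli}, and (iii) from Lemma \ref{infty}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
(i) Under \eqref{kummer}, the cross-ratio corresponds to a quadrangle
$s$. If $G_{\ell,f}\supset N_\ell$, then $\lambda$ is not an $\ell$th
power in $L$, because $\langle s,s\rangle=4$ is a unit.

Conversely, suppose that $\lambda$ is not an $\ell$th power in $L$. Some
element of $\An$ sends $\lambda$ to $\lambda^{-1}$, and $\ell$ is odd. So
$(*)$ shows that $\lambda$ is not an $\ell$th power in $L\Omega$ either.
Hence $\langle u,s\rangle$ is a unit for some $u\in U$, and Theorem
\ref{braid}(ii) applies.

(ii) The $\An$-orbit of $\lambda$ contains $1-\lambda$ and
$\lambda^{-1}$. In characteristic $0$ these cannot both equal $\lambda$.
So $\lambda$ is not fixed by $\An$, and is therefore not a root of unity.
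Since $L^*$ is free modulo torsion, $\lambda$ is an $\ell$th power in $L$
for only finitely many $\ell$. For the other $\ell$ it is not an $\ell$th
power in $L(\mu_\ell)$, whose degree over $L$ is prime to $\ell$.
\end{proof}

\section{$2$-adic representations}

Let $V$ be a finite-dimensional $\Q_2$-vector space, and let
$r:\pi_1(X)\to\GL(V)$ be a continuous representation \emph{with pro-$2$
image}. This means that $\pi_1(X)$ acts on the reduction of a stable
lattice through a $2$-group. We write $\g$, $\g_{\geo}$ and $\g_f$ for
the Lie algebras of the images of $\pi_1(X)$, $\pi_1(X_{K_a})$ and
$\Gal(L)$ respectively. In this section and the next, $f$ satisfies the
assumptions of Theorem \ref{main}.

\begin{thm}\label{linear}
We have $\g_f\supset[\g_{\geo},\g_{\geo}]$. If
$\g_{\geo}=[\g_{\geo},\g_{\geo}]$, then the image of $\Gal(L)$ is open in
the image of $\pi_1(X)$, and its index is bounded independently of $f$.
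\end{thm}

\begin{proof}
The representation $r$ factors through $\Pi_2(X)$, and $r(G_{2,f})$
contains $r(N_2)$. The quotient $r(P_2)/r(N_2)$ is abelian, which gives
the first assertion. If $\g_{\geo}$ is perfect, this quotient is a
compact Lie group of dimension $0$, hence finite. The subgroup
$G_{2,f}P_2$ has index at most $2$ in $\Pi_2(X)$. So the index in
question is at most $2\,[r(P_2):r(N_2)]$.
\end{proof}

No semisimplicity is assumed in Theorem \ref{linear}, so it also controls
extension classes.

\begin{cor}\label{ext}
Suppose that $\g_{\geo}$ is semisimple and kills no non-zero vector of
$V$. Then specialization at $\alpha$ is an injective map
$$\mathrm H^1(\pi_1(X),V)\hookrightarrow\mathrm H^1(\Gal(L),V)$$
of continuous cohomology groups.
\end{cor}

\begin{proof}
A class on the left gives an extension $0\to V\to V'\to\Q_2\to0$, which
again has pro-$2$ image. The geometric Lie algebra of $V'$ is an
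extension of $\g_{\geo}$ by a submodule of $V$. That submodule is
semisimple and has no trivial constituent, so this Lie algebra is
perfect. Suppose that $\Gal(L)$ fixes a vector of $V'$ lying over $1$. By
Theorem \ref{linear}, the $\pi_1(X)$-orbit of this vector is finite. The
average of the orbit splits the extension.
\end{proof}

In particular, if a family of cycles over $X$ has a non-zero $2$-adic
Abel--Jacobi class with values in such a $V$, then its member at $\alpha$
has infinite order.

\section{Tate classes and Hodge classes}

Let $K\subset\C$ be finitely generated over $\Q$. Let $\mathcal W\to X$
be a smooth projective family such that $\pi_1(X)$ acts on the
$\Q_2$-cohomology of the fibres through a pro-$2$ group. By a Tate class
we mean a class in $\mathrm H^{2i}(\,\cdot\,,\Q_2(i))$ that is fixed by
an open subgroup of the Galois group.

\begin{thm}\label{Tate}
\begin{enumerate}
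\item[(i)] Every Tate class on a power of the fibre $\mathcal W_\alpha$
is the specialization of a Tate class on the same power of the generic
fibre. Hence the $2$-adic Tate conjecture for the powers of the generic
fibre implies it for the powers of $\mathcal W_\alpha$.
\item[(ii)] If $\mathcal W$ is an abelian scheme, then every Hodge class
on a power of $\mathcal W_\alpha$ remains a Hodge class under parallel
transport to any point of $X(\C)$.
\end{enumerate}
\end{thm}

\begin{proof}
The twisted cohomology groups of the powers of $\mathcal W$ have pro-$2$
image, by the K\"unneth formula and because $\Z_2^*$ is a pro-$2$ group.
Their geometric Lie algebras are semisimple \cite[4.2.9]{HodgeII}. By
Theorem \ref{linear}, a class fixed by an open subgroup of $\Gal(L)$ is
fixed by an open subgroup of $\pi_1(X)$. Since algebraic cycles
specialize, this proves (i).

A Hodge class on an abelian variety is a Tate class \cite{Deligne}. By
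(i), it is therefore fixed by a subgroup of finite index in the
topological fundamental group of $X(\C)$. Now (ii) follows from the
theorem of the fixed part \cite[4.1]{HodgeII}, applied on the
corresponding finite covering of $X$.
\end{proof}

\end{document}
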